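\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\ma{\mathcal{A}}
\def\mj{\mathcal{J}}
\def\ml{\mathcal{L}}
\def\mn{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hot}{\widehat{\otimes}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Covering operators, operator topologies\\ and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} For an absolutely convex infinite-dimensional compact $K$ in a Banach space $X$, let $G(K)$ consist of the operators $T$ with $TK\supset K$. Ostrovskii and Shulman proved that the weak operator closure of $G(K)$ contains the algebra $\ma_K$ of operators preserving $\overline{\lin K}$, and asked for an ultra-weak version. We show that the weak and strong operator closures of $G(K)$ coincide and are equal either to $\ma_K$ or to $\ml(X)$. The ultra-weak version is true in Hilbert spaces and false in general: a separable space has the approximation property if and only if $G(K)$ is ultra-weakly dense for every $K$ with dense span. We also characterize the reflexive spaces in which the ultra-weak version holds for all $K$.

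\section{Introduction}

Let $X$ be an infinite-dimensional real or complex Banach space. Throughout the paper a \emph{compact} is an absolutely convex compact set $K$ whose closed linear span $V_K$ is infinite-dimensional. An operator $T\in\ml(X)$ \emph{covers} $K$ if $TK\supset K$. Such operators form a semigroup $G(K)$. We write $WG(K)$, $SG(K)$ and $UG(K)$ for its closures in the weak operator (WOT), strong operator (SOT) and ultra-weak topologies, and $\ma_K$ for the algebra of operators that leave $V_K$ invariant.

The main theorem of Ostrovskii and Shulman \cite[Theorem 2.1]{OS} is the inclusion $\ma_K\subset WG(K)$. They showed that it is an equality if the Kolmogorov widths $d_n(K)$ are \emph{lacunary}, that is, if $\liminf d_{n+1}(K)/d_n(K)=0$. For non-lacunary ellipsoids in a Hilbert space they showed that all three closures equal $\ml(X)$. In \cite[Remark 4.12]{OS} they asked for an analogue of their main theorem in the ultra-weak topology.

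In Section 2 we prove that $\ma_K\subset SG(K)$ for every compact. Section 3 deals with the ultra-weak question. The inclusion $\ma_K\subset UG(K)$ holds for every compact in a Hilbert space, but in Banach spaces it depends on the approximation property (AP). A separable $X$ has the AP if and only if $UG(K)=\ml(X)$ whenever $V_K=X$. A reflexive $X$ satisfies $\ma_K\subset UG(K)$ for all $K$ if and only if every element of $X^*\hot X$ with square zero has trace zero. In particular, the inclusion fails for some compact in $\ell_p$ for each $p\ne2$.

In Section 4 we compute the closures. For every compact,
\[SG(K)=WG(K)\in\{\ma_K,\ \ml(X)\},\]
and if $V_K\neq X$, the second case occurs exactly when an operator maps a proper hyperplane section of $K$ onto a set containing $K$. We deduce this from a theorem on two compacts, which extends the description given in \cite[Theorem 5.4]{OS} for two ellipsoids. Section 5 shows that this criterion cannot be replaced by non-lacunarity, even in a Hilbert space.
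\medskip

\noindent{\bf Notation.} The scalar field is $\mathbb K$. We write $E_K$ for the Banach space $\lin K$ with unit ball $K$, and $|\cdot|_K$ for the norms of its vectors and operators. For $f\in X^*$ put $h_K(f)=\sup_{x\in K}|f(x)|$. The operator $y\mapsto f(y)x$ is denoted by $f\otimes x$. Thus $|f\otimes x|_K=h_K(f)|x|_K$ for $x\in E_K$.

For a closed subspace $V\subset X$, let $\mn_V$ be the space of operators vanishing on $V$. Note that $G(K)+\mn_{V_K}=G(K)$. The space $\mj_V=X^*\otimes V+\mn_V$ consists of the operators that map $V$ onto a finite-dimensional subspace of $V$.

The \emph{ultra-weak topology} on $\ml(X,Y)$ is generated by the functionals $T\mapsto\sum f_n(Tx_n)$ with $x_n\in X$, $f_n\in Y^*$ and $\sum\|f_n\|\|x_n\|<\infty$. For reflexive $X=Y$ this is the weak$^*$ topology of $\ml(X)=(X^*\hot X)^*$. Multiplication is separately continuous in all three topologies. For $u=\sum f_n\otimes x_n$ in the projective tensor product $(X^*\hot X,\|\cdot\|_\wedge)$ put
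\[\langle T,u\rangle=\sum f_n(Tx_n),\qquad \tr u=\langle I,u\rangle,\qquad \hat ux=\sum f_n(x)x_n.\]
We use Grothendieck's theorem \cite[Vol.~I, 1.e.3 and 1.e.4]{LT} that the following are equivalent: $X$ has the AP; $I$ is in the ultra-weak closure of $X^*\otimes X$; $\hat u=0$ implies $\tr u=0$.
\medskip

\noindent{\bf Remark on related work.} The study of widths begun in \cite{OS} was continued in \cite{OO}, but we know of no later results on the closures of $G(K)$. Two ideas of \cite{OS} are used below: dilating strongly on the kernel of a finite rank projection, and using rapid decay of widths to restrict covering operators. Tensors with square zero appear in the dual form of the AP of a pair $(X,V)$, due to Figiel and Johnson \cite{FJ}. The coding in Lemma \ref{L:code} follows the method of Maurey and Rosenthal \cite{MR}; see \cite{ADT} for much deeper constructions of spaces with few diagonal operators.
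\medskip

The next two standard topologies on operators in a Hilbert space are already too strong for results of this kind.

\begin{example}
Let $K$ be the image of the unit ball of a Hilbert space under a Hilbert--Schmidt operator $A$ of infinite rank. Then $0$ is in neither the strong$^*$ nor the ultra-strong closure of $G(K)$.
\end{example}

\begin{proof}
If $TK\supset K$, then $\|A^*T^*x\|\ge\|A^*x\|$ for all $x$, which proves the first assertion. Summing squares over an orthonormal basis gives $\|TA\|_{HS}\ge\|A\|_{HS}$, which proves the second.
\end{proof}

\section{$\ma_K\subset SG(K)$}

\begin{theorem}\label{T:SOT}
For every compact $K$ in a Banach space, $\ma_K\subset SG(K)$.
\end{theorem}

\begin{lemma}\label{L:sep}
Let $F\subset X$ be a finite-dimensional subspace and let $\delta>0$.
\begin{itemize}
\item[{\rm(i)}] If $w\notin\delta^{-1}K+F$, there is $g\in F^\perp$ with $g(w)=1$ and $h_K(g)\le\delta$.
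\item[{\rm(ii)}] For each $n$ there is a biorthogonal system $(w_k,g_k)_{k\le n}$ in $E_K\times F^\perp$ with $\|w_k\|\le\delta$ and $h_K(g_k)\le\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\delta^{-1}K+F$ is closed and absolutely convex, so (i) follows from the Hahn--Banach theorem. For (ii), suppose that $n-1$ pairs have been chosen, and put $F'=F+\lin\{w_k:k<n\}$. Bounded subsets of $\delta^{-1}K+F'$ are totally bounded. The $\|\cdot\|$-ball of radius $\delta$ in the infinite-dimensional space $E_K\cap\bigcap_{k<n}\ker g_k$ is not. Choose $w_n$ in this ball outside $\delta^{-1}K+F'$, and apply (i) to $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SOT}]
Let $T\in\ma_K$, let $\ep>0$, and let $Y\subset X$ be finite-dimensional. We may assume that $Y\cap E_K\neq\{0\}$. Choose a basis $y_1,\dots,y_p$ of $Y$ whose first $n$ vectors span $Y\cap E_K$ and whose first $m$ vectors span $Y\cap V_K$. It suffices to find $D\in G(K)$ with $\|Dy_k-Ty_k\|<2\ep$ for all $k$.
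\smallskip

{\bf 1.} For $k\le n$ choose $x_k\in E_K$ with $\|x_k-Ty_k\|<\ep$. Apply Lemma \ref{L:sep}(ii) with $F=\lin\{x_k,y_k:k\le n\}$ and with $\delta<\ep$ so small that $\delta\sum_{k\le n}|y_k|_K<1/2$. Put $z_k=x_k+w_k$. Then $g_k(z_l)=\delta_{kl}$ and $g_k(y_l)=0$ for $k,l\le n$. Hence these $2n$ vectors are linearly independent, and there are $f_k\in X^*$ with $f_k(y_l)=\delta_{kl}$ and $f_k(z_l)=0$. The operator $P=\sum_{k\le n}(f_k\otimes y_k+g_k\otimes z_k)$ is a projection with range in $E_K$. For $t>0$ let
\[S=\sum_{k\le n}g_k\otimes y_k+t\Big(I-P+\sum_{k\le n}f_k\otimes z_k\Big).\]
Then $Sz_k=y_k$, $Sy_k=tz_k$, and $S=tI$ on $\ker P$. So $S$ is invertible and $SE_K=E_K$. Fix $t$ so small that $|S|_K\le1/2$. The operator $D_1=S^{-1}$ satisfies $\|D_1y_k-Ty_k\|<2\ep$ for $k\le n$.
\smallskip

{\bf 2.} For $n<k\le m$ choose $x_k\in E_K$ with $\|x_k-(T-D_1)y_k\|<\ep$. The vector $y_k$ is not in $E_K+\lin\{y_l:l\le m,\ l\ne k\}$. By Lemma \ref{L:sep}(i) there is $g_k\in X^*$ with $g_k(y_l)=\delta_{kl}$ for $l\le m$ and with $h_K(g_k)$ as small as we wish. We may thus assume that $R=\sum_{n<k\le m}g_k\otimes x_k$ satisfies $|R|_K\le1$. On $E_K$ the operator $D_2=D_1+R$ has the inverse $(I+SR)^{-1}S$, of norm at most $1$. Therefore $D_2\in G(K)$, and $\|D_2y_k-Ty_k\|<2\ep$ for $k\le m$.
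\smallskip

{\bf 3.} The remaining $y_k$ are linearly independent modulo $V_K$. Adding an element of $\mn_{V_K}$ to $D_2$, we make it agree with $T$ on them.
\end{proof}

\section{Ultra-weak topology}

\subsection{The criterion}

\begin{definition}
{\rm A closed subspace $V\subset X$ is \emph{approximable in $X$} if $I$ belongs to the ultra-weak closure of $\mj_V$.}
\end{definition}

\begin{theorem}\label{T:UW}
Let $V$ be a separable infinite-dimensional closed subspace of $X$. Consider the conditions:
\begin{itemize}
\item[{\bf(a)}] $V$ is approximable in $X$;
\item[{\bf(b)}] $\ma_K\subset UG(K)$ for every compact $K$ with $V_K=V$;
\item[{\bf(c)}] $0\in UG(K)$ for every compact $K$ with $V_K=V$;
\item[{\bf(d)}] $V$ has the AP.
\end{itemize}
Then ${\bf(a)}\Rightarrow{\bf(b)}\Rightarrow{\bf(c)}\Rightarrow{\bf(d)}$. If $X$ is reflexive, the first three conditions are equivalent. If $V$ is complemented in $X$, all four are equivalent.
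\end{theorem}

The proof rests on Propositions \ref{P:pos} and \ref{P:neg} and is completed in Subsection \ref{S:end}.

\subsection{Construction of covering operators}

\begin{proposition}\label{P:pos}
If $V_K$ is approximable in $X$, then $\Phi(\ma_K)\subset\Phi(G(K))$ for every ultra-weakly continuous linear map $\Phi:\ml(X)\to\mathbb K^m$.
\end{proposition}

\begin{proof}
Put $V=V_K$. Since $\ma_K\mj_V\subset\mj_V\subset\ma_K$, the space $\mj_V$ is ultra-weakly dense in $\ma_K$. Also $X^*\otimes E_K$ is norm dense in $X^*\otimes V$. Subspaces of $\mathbb K^m$ are closed, so $\Phi(\ma_K)$ is spanned by $\Phi(\mn_V)$ and finitely many vectors $\Phi(f_k\otimes x_k)$ with $x_k\in E_K$.

Let $V'=V\cap\bigcap_k\ker f_k$. Choose a subspace $L\subset E_K$ of finite dimension $N>m$ which contains all $x_k$ and satisfies $L+V'=V$. There is a bounded projection of $V$ onto $L$ with kernel in $V'$. Extend it to a bounded projection $P$ of $X$ onto $L$. Then $f_k\otimes x_k$ and $(f_k\otimes x_k)P$ agree on $V$, whence
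\[\Phi(\ma_K)=\{\Phi(AP+R):\ A\in\ml(L),\ R\in\mn_V\}.\]
Let $T\in\ma_K$ and $\mu=2|I-P|_K$. Choose $A$ and $R$ with $\Phi(AP+R)=\Phi(T-\mu(I-P))$.

By the theorem of Dieudonn\'e and Flanders \cite{Fl}, a linear space of singular $N\times N$ matrices has dimension at most $N^2-N$. The space $\{U\in\ml(L):\Phi(UP)=0\}$ has codimension at most $m<N$, so it contains an invertible $U$. Put $D_t=\mu(I-P)+(A+tU)P+R$. Then $\Phi(D_t)=\Phi(T)$ for all $t$. For large $t$ the restriction of $D_t$ to $E_K$ has the inverse
\[\mu^{-1}(I-P)+(A+tU)^{-1}P,\]
whose $|\cdot|_K$-norm tends to $1/2$ as $t\to\infty$. Thus $D_t\in G(K)$ for large $t$.
\end{proof}

\subsection{Compacts with few covering operators}

\begin{proposition}\label{P:neg}
Let $V\subset X$ be a separable infinite-dimensional closed subspace. Suppose that $u$ belongs to the closure of $X^*\otimes V$ in $X^*\hot X$, that $\hat uV=\{0\}$, and that $\tr u=1$. Then there is a compact $K$ with $V_K=V$ such that
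\[|\langle T,u\rangle|\ge1\quad\text{for all }T\in G(K).\]
\end{proposition}

We build $K$ from finite-dimensional blocks that carry approximations of $u$. Rapid decay of the blocks makes the diagonal blocks of a covering operator almost inverse to contractions (Lemma \ref{L:diag}). The shape of $K$ then forces infinitely many of these contractions to be almost scalar (Lemma \ref{L:code}). Put $C=\|u\|_\wedge+1$.

\begin{lemma}\label{L:block}
Let $L\subset V$ be finite-dimensional, let $x\in V$, and let $0<\ep<1$. There exist $v\in X^*\otimes V$, a non-zero finite-dimensional subspace $Z\subset V$, a norm $|\cdot|$ on $Z$, and a bounded projection $\Pi$ of $X$ onto $Z$ such that
\begin{gather}
\|v-u\|_\wedge<\ep,\qquad v=\Pi v\Pi,\qquad \Pi L=\{0\},\qquad x\in L+Z,\notag\\
|\tr_Z(vD)|\le C|D|\quad\text{for all }D\in\ml(Z).\label{E:trace}
\end{gather}
Here $|D|$ is the operator norm on $(Z,|\cdot|)$.
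\end{lemma}

\begin{proof}
Let $P=\sum p_k\otimes l_k$, with $l_k\in L$, be a bounded projection onto $L$. The map $f\otimes y\mapsto (I-P^*)f\otimes y$ is bounded on $X^*\hot X$. It fixes $u$, since it changes $u$ by $\sum p_k\otimes\hat ul_k=0$. Hence $u$ is within distance less than $\ep$ of a tensor $\sum_{k=1}^r g_k\otimes w_k$ with $g_k\in L^\perp$ and $w_k\in V$. Take a biorthogonal system $(w_k',g_k')_{k\le r}$ in $V\times L^\perp$, and put
\[v=\sum_{k=1}^r(g_k+sg_k')\otimes(w_k+sw_k').\]
The determinant of $[(g_k+sg_k')(w_l+sw_l')]$ is a monic polynomial in $s$. For a small $s\neq0$ it is non-zero and $\|v-u\|_\wedge<\ep$. Then $W=vX\subset V$ satisfies $X=W\oplus\ker v$, and $L\subset V_0:=V\cap\ker v$.

Write $v$ as a finite sum $\sum f_k\otimes y_k$ with $y_k\in X$ and $\sum\|f_k\|\|y_k\|<C$. Let $Y\subset X$ be a finite-dimensional subspace that contains all $y_k$ and is strictly larger than $W$. Then $Y=W\oplus Y_0$, where $Y_0=Y\cap\ker v\ne\{0\}$. Also $V=W\oplus V_0$, and $V_0$ is infinite-dimensional. Choose $Z_0\subset V_0$ such that $\dim Z_0=\dim Y_0$, $Z_0\cap L=\{0\}$, and $L+Z_0$ contains the $V_0$-component of $x$. Put $Z=W\oplus Z_0$. Let $\Pi$ be the identity on $W$ and, on $\ker v$, a bounded projection onto $Z_0$ vanishing on $L$.

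Finally, let $j:Y\to Z$ be an isomorphism which is the identity on $W$ and maps $Y_0$ onto $Z_0$, and set $|jy|=\|y\|$. Since $j^{-1}vj=v|_Y$, we have $\tr_Z(vD)=\sum f_k(j^{-1}Djy_k)$. This gives \eqref{E:trace}.
\end{proof}

We now choose the blocks. Put $L_0=\{0\}$ and $r_0=\gamma_0=\kappa_0=1$. At step $n\geq1$ apply Lemma \ref{L:block} to $L_{n-1}$, the $n$th term of a dense sequence in $V$, and $\ep=2^{-n}$. We obtain $v_n,Z_n,|\cdot|_n,\Pi_n$. Let $L_n=L_{n-1}\oplus Z_n$, let $B_n$ be the unit ball of $|\cdot|_n$, and let $r_n=\max_{z\in B_n}\|z\|$. Let $\gamma_n$ be the least constant such that
\begin{equation}\label{E:gamma}
|\Pi_nx|_n\le\gamma_nr_n^{-1}\dist(x,L_{n-1})\qquad(x\in X).
\end{equation}
Clearly $\gamma_n\ge1$. Multiplying $|\cdot|_n$ by a constant affects neither $\gamma_n$ nor \eqref{E:trace}. So we may arrange that
\begin{equation}\label{E:scales}
r_n\le r_{n-1}/2,\qquad \gamma_n\kappa_{n-1}r_n\le1/n,\qquad \gamma_{n-1}r_n\le r_{n-1}/n.
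\end{equation}
Then fix a basis of $Z_n$ contained in $B_n$. The bases chosen so far form a basis of $L_n$. Let $\kappa_n\ge1$ be such that the sum of the moduli of the coordinates of any $x\in L_n$ is at most $\kappa_n\|x\|$. This completes step $n$.

Let $Q$ be the set of sums $x=\sum x_n$ with $x_n\in B_n$, and write $P_nx=x_1+\dots+x_n$. Then
\[\|P_nx\|\le1,\qquad \|x-P_nx\|\le2r_{n+1}\le r_n,\qquad \kappa_nr_{n+1}\to0.\]
If $\sum x_n=0$, then $|x_i|_i\le2\kappa_nr_{n+1}$ for all $n\ge i$, so every $x_i$ is zero. Hence summation is a homeomorphism of $\prod B_n$ onto $Q$. In particular, $Q$ is compact, and the coordinate maps $x\mapsto x_n$ are linear on $\lin Q$ and continuous on $Q$.

Every compact $K$ with $\bigcup B_n\subset K\subset Q$ satisfies $V_K=V$. For such $K$ and a linear map $S:E_K\to E_K$ with $SK\subset K$, define $S_n\in\ml(Z_n)$ by $S_nz=(Sz)_n$. Note that $|S_n|_n\le1$.

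\begin{lemma}\label{L:diag}
Let $K$ be a compact with $\bigcup B_n\subset K\subset Q$, let $T\in G(K)$, and let $M=\max(\|T\|,1)$. There is a linear map $S:E_K\to E_K$ with $SK\subset K$ and $TS=I$ on $E_K$. The operators $T_n=\Pi_nT|_{Z_n}$ and $S_n$ satisfy
\[|T_nS_n-I|_n\to0,\qquad \liminf_n|S_n|_n\ge1/M.\]
\end{lemma}

\begin{proof}
For each basis vector $b$ of $L_n$ choose $b'\in K$ with $Tb'=b$, and define $R\in\ml(L_n)$ by $Rb=P_nb'$. For $x\in L_n$ we have
\[\|Rx\|\le\kappa_n\|x\|,\qquad\|x-TRx\|\le2M\kappa_nr_{n+1}\|x\|.\]
For large $n$ it follows that $\|x\|\le2\|TRx\|$, so $R$ is bijective. Writing $l\in L_n$ as $Rx$, we obtain
\begin{equation}\label{E:inv}
\|l\|\le2\kappa_n\|Tl\|,\qquad \dist(Tl,L_n)\le4M\kappa_nr_{n+1}\|Tl\|.
\end{equation}
If $x\in K$ and $Tx=0$, the first inequality gives $\|P_nx\|\le4M\kappa_nr_{n+1}\to0$, so $x=0$. Thus $T$ is injective on $E_K$. Since $TK\supset K$, the map $S$ exists.

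Let $n$ be large, and put $q(x)=\dist(x,L_{n-1})$ and $\beta_n=r_n/\gamma_n$. By \eqref{E:inv} for $n-1$ and by \eqref{E:scales},
\begin{equation}\label{E:small}
l\in L_{n-1},\ \ \|Tl\|\le3Mr_n\quad\Longrightarrow\quad q(Tl)\le12M^2\beta_n/n.
\end{equation}
For $z\in B_n$ write $Sz=l+S_nz+w$, where $l=P_{n-1}Sz$ and $\|w\|\le2r_{n+1}\le\min(r_n,2\beta_n/n)$. Then $Tl=z-TS_nz-Tw$ has norm at most $3Mr_n$. Therefore
\begin{equation}\label{E:q}
q(z-TS_nz)\le14M^2\beta_n/n.
\end{equation}
By \eqref{E:gamma} this gives $|T_nS_n-I|_n\le14M^2/n$.

Put $m_n=\max_{z\in B_n}q(z)$. By \eqref{E:gamma}, $m_n\ge\beta_n$. For $y\in B_n$ choose $l\in L_{n-1}$ with $\|y-l\|=q(y)$. Then $\|l\|\le2r_n$, and \eqref{E:small} gives $q(Ty)\le Mq(y)+12M^2\beta_n/n$. Take $y=S_nz$, use \eqref{E:q}, and maximize over $z\in B_n$. We get
\[m_n\le M|S_n|_n\,m_n+26M^2m_n/n,\]
which proves the last assertion.
\end{proof}

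\begin{lemma}\label{L:code}
There is a compact $K$ with $\bigcup B_n\subset K\subset Q$ such that every linear map $S:E_K\to E_K$ with $SK\subset K$ satisfies
\[\liminf_{n}\ \min_{\lambda\in\mathbb K}|S_n-\lambda I|_n=0.\]
\end{lemma}

\begin{proof}
Let $\Omega_n$ be a countable dense subset of the unit sphere of $(Z_n,|\cdot|_n)$. Fix an injection $\sigma$ of $\{(n,y):n\ge1,\ y\in\Omega_n\}$ into $\mathbb N$ with $\sigma(n,y)>n$. A \emph{chain} is a finite sequence of such pairs $(n_k,y_k)$ with $n_{k+1}=\sigma(n_k,y_k)$. Let $K$ be the closed absolutely convex hull of all vectors $\sum_k\pm y_k$, taken over all chains and all signs. Then $K\subset Q$, and chains of length one show that $K\supset B_n$.

Two chains have at most one common index at which their vectors differ. Indeed, go backwards from their largest common index. Since $\sigma$ is injective, the preceding pairs coincide for as long as both chains continue.

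Fix a chain $(n_k,y_k)$ and put
\[p(x)=\sum_k\dist_{n_k}(x_{n_k},\mathbb Ky_k),\]
where $\dist_n$ refers to the norm $|\cdot|_n$. This seminorm is continuous on $Q$. By the preceding paragraph it is at most $1$ on the vectors generating $K$, and hence on $K$. Choose $\phi_k\in Z_{n_k}^*$ of norm at most $1$ with $\phi_k(y_k)=0$ and $\phi_k(S_{n_k}y_k)=\dist_{n_k}(S_{n_k}y_k,\mathbb Ky_k)$. For any signs $\theta_k$ the vector $x=S\sum_l\theta_ly_l$ lies in $K$, so $|\sum_k\theta_k\phi_k(x_{n_k})|\le p(x)\le1$. Averaging over the signs gives
\begin{equation}\label{E:chain}
\sum_k\dist_{n_k}(S_{n_k}y_k,\mathbb Ky_k)\le1.
\end{equation}

Let $\delta>0$. We claim that for infinitely many $n$,
\begin{equation}\label{E:lines}
\dist_n(S_ny,\mathbb Ky)\le\delta|y|_n\quad\text{for all }y\in Z_n.
\end{equation}
Otherwise, for every large $n$, the inequality fails for some $y\in\Omega_n$. A chain of more than $1/\delta$ such pairs then contradicts \eqref{E:chain}.

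It remains to show that \eqref{E:lines} puts $S_n$ within $22\delta$ of a scalar. We drop the index $n$ from the norm. Choose $y_0\in Z_n$ and $\phi\in Z_n^*$ of norm one with $\phi(y_0)=1$, and put $D=S_n-\phi(S_ny_0)I$. Then $D$ also satisfies \eqref{E:lines}, and $\phi(Dy_0)=0$. Writing $Dy_0=\alpha y_0+w$ with $|w|\le\delta$ and applying $\phi$, we get $|\alpha|\le\delta$. So $|Dy_0|\le2\delta$. Now let $y\in\ker\phi$ have norm one. By \eqref{E:lines}, $|\phi(Dy)|\le\delta$ and $D(y_0+y)=\alpha'(y_0+y)+w'$ with $|w'|\le2\delta$. Applying $\phi$ gives $|\alpha'|\le3\delta$, whence $|Dy|\le10\delta$. Every unit vector $z$ equals $\phi(z)y_0$ plus a vector of $\ker\phi$ of norm at most $2$. Thus $|D|\le22\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:neg}]
Take $K$ from Lemma \ref{L:code}. Let $T\in G(K)$, and take $S$ from Lemma \ref{L:diag}. Along a subsequence, $|S_n-\lambda I|_n\to0$ for some $\lambda$ with $1/M\le|\lambda|\le1$. Since $|T_nS_n-I|_n\to0$, we have $|T_n-\lambda^{-1}I|_n\to0$ along the same subsequence. The identity $v_n=\Pi_nv_n\Pi_n$ gives $\langle T,v_n\rangle=\tr_{Z_n}(v_nT_n)$. So \eqref{E:trace} yields
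\[|\langle T,v_n\rangle-\lambda^{-1}\tr v_n|\le C\,|T_n-\lambda^{-1}I|_n.\]
Since $v_n\to u$ in $X^*\hot X$, we conclude that $\langle T,u\rangle=\lambda^{-1}$.
\end{proof}

\subsection{Proof of the criterion and corollaries}\label{S:end}

\begin{proof}[Proof of Theorem \ref{T:UW}]
Proposition \ref{P:pos} gives ${\bf(a)}\Rightarrow{\bf(b)}$, and ${\bf(b)}\Rightarrow{\bf(c)}$ is clear. If $V$ fails the AP, there is $\sum f_n\otimes x_n\in V^*\hot V$ of trace $1$ which induces the zero operator. Extending the $f_n$ to $X$ with the same norms, we obtain a tensor to which Proposition \ref{P:neg} applies. Thus ${\bf(c)}\Rightarrow{\bf(d)}$.

Suppose that $P$ is a bounded projection onto $V$ and that $V$ has the AP. Take finite rank operators $R_\alpha$ on $V$ converging ultra-weakly to $I_V$. Then $R_\alpha P+(I-P)\in\mj_V$ converges ultra-weakly to $I$, so {\bf(a)} holds.

Finally, suppose that $X$ is reflexive and {\bf(a)} fails. There is $u\in X^*\hot X$ with $\tr u=1$ which annihilates $\mj_V$. Since $\langle f\otimes x,u\rangle=f(\hat ux)$, we have $\hat uV=\{0\}$. The annihilator of $X^*\otimes V$ in $(X^*\hot X)^*=\ml(X)$ is $\mn_V$, and $u$ annihilates $\mn_V$. Hence $u$ is in the closure of $X^*\otimes V$. By Proposition \ref{P:neg}, {\bf(c)} fails.
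\end{proof}

\begin{corollary}\label{C:UW}
\begin{itemize}
\item[{\bf(i)}] In a Hilbert space, $\ma_K\subset UG(K)$ for every compact $K$.
\item[{\bf(ii)}] A separable space $X$ has the AP if and only if $UG(K)=\ml(X)$ for every compact $K$ with $V_K=X$.
\item[{\bf(iii)}] If $\ma_K\subset UG(K)$ for all compacts $K\subset X$, then every closed subspace of $X$ has the AP. In particular, this inclusion fails for some compact in each of the spaces $c_0$ and $\ell_p$, $1\le p<\infty$, $p\neq2$.
\item[{\bf(iv)}] A reflexive space $X$ satisfies $\ma_K\subset UG(K)$ for all compacts $K$ if and only if $\tr u=0$ for every $u\in X^*\hot X$ with $\hat u^2=0$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts {\bf(i)} and {\bf(ii)} are the complemented case of Theorem \ref{T:UW}.

{\bf(iii)} Suppose that a tensor $\sum f_n\otimes x_n$ witnesses the failure of the AP in a closed subspace. Then the separable space $\overline{\lin}\{x_n\}$ fails the AP as well, and we apply ${\bf(b)}\Rightarrow{\bf(d)}$. The listed spaces have subspaces without the AP by the theorems of Davie, Figiel and Szankowski \cite[Vol.~I, 2.d.6; Vol.~II, 1.g.4]{LT}.

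{\bf(iv)} If $u$ annihilates $\mj_V$, then testing it on $X^*\otimes V$ and on $V^\perp\otimes X$ gives $\hat uX\subset V\subset\ker\hat u$. So $\hat u^2=0$. The trace condition therefore makes every closed subspace approximable in $X$, which proves its sufficiency.

Conversely, suppose that $\ma_K\subset UG(K)$ for all $K$. Then $X$ has the AP by {\bf(iii)}. Let $\hat u^2=0$. The range of $\hat u$ is separable and its kernel is infinite-dimensional. Choose a separable infinite-dimensional closed $V$ with $\hat uX\subset V\subset\ker\hat u$. Then $u$ annihilates $X^*\otimes V$. For $R\in\mn_V$ we have $R\hat u=0$, so $\langle R,u\rangle=0$ by the AP of $X$. Thus $u$ annihilates $\mj_V$. By Theorem \ref{T:UW}, $V$ is approximable in $X$, and hence $\tr u=0$.
\end{proof}

\begin{remark}
{\rm If $X$ has the AP, the last argument and \cite{FJ} show that $V$ is approximable in $X$ exactly when the pair $(X,V)$ has the AP. For reflexive spaces with the AP that form a pair without it, see \cite{CS}. We do not know whether ${\bf(c)}\Rightarrow{\bf(a)}$ holds for non-complemented subspaces of non-reflexive spaces.}
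\end{remark}

\section{Two compacts}

Let $K_i\subset X_i$, $i=1,2$, be compacts in Banach spaces, and put $V_i=V_{K_i}$. Let $G(K_1,K_2)$ be the set of $T\in\ml(X_1,X_2)$ with $TK_1\supset K_2$. Denote by $r(T)\in\{0,1,\dots,\infty\}$ the rank of the operator $V_1\to X_2/V_2$ induced by $T$.

\begin{theorem}\label{T:two}
Suppose that $G(K_1,K_2)\neq\emptyset$, and let $k$ be the supremum of $r(D)$ over $D\in G(K_1,K_2)$. Then the {\rm WOT} and {\rm SOT} closures of $G(K_1,K_2)$ are both equal to
\[\{T\in\ml(X_1,X_2):\ r(T)\le k\}.\]
If $V_i$ is approximable in $X_i$ for $i=1,2$, the ultra-weak closure is the same set.
\end{theorem}

\begin{proof}
Let $\Gamma$ be any of these closures. For finite $k$, the inequality $r(T)\le k$ means that $\det[g_i(Tx_j)]_{i,j\le k+1}=0$ for all $x_j\in V_1$ and $g_i\in V_2^\perp$. This condition is WOT-closed, so it holds on $\Gamma$.

As in \cite[Section 5]{OS}, we use the inclusion $G(K_2)G(K_1,K_2)G(K_1)\subset G(K_1,K_2)$. With Theorem \ref{T:SOT} or Proposition \ref{P:pos}, it gives $\ma_{K_2}\Gamma\ma_{K_1}\subset\Gamma$. Moreover, membership in $\Gamma$ depends only on the restriction of an operator to $V_1$.

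Let $r(T)\le k$. The identity is in the closure of $\mj_{V_1}$. For the ultra-weak topology this is our assumption. For the other two, note that any finite-dimensional $Y\subset X_1$ is the range of a bounded projection mapping $V_1$ onto $Y\cap V_1$. Since $r(TR)\le r(T)$ for $R\in\mj_{V_1}$, we may assume that $T|_{V_1}$ has finite rank. Then, on $V_1$,
\[T=\sum_{i=1}^nf_i\otimes y_i,\qquad f_i\in X_1^*,\qquad y_i\in V_2\ \text{ for }i>r:=r(T).\]
Take $D\in G(K_1,K_2)$ with $r(D)\ge r$. Choose $x_1,\dots,x_n\in V_1$ such that $Dx_1,\dots,Dx_r$ are linearly independent modulo $V_2$, and $Dx_{r+1},\dots,Dx_n$ are linearly independent vectors of $V_2$. This is possible because $DV_1\supset E_{K_2}$. There are $g_i\in X_2^*$ with $g_i(Dx_j)=\delta_{ij}$ and with $g_i\in V_2^\perp$ for $i\le r$. Then
\[A_1=\sum f_i\otimes x_i\in\ma_{K_1},\qquad A_2=\sum g_i\otimes y_i\in\ma_{K_2},\]
and $A_2DA_1=T$ on $V_1$. Hence $T\in\Gamma$.
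\end{proof}

For a single compact only the extreme cases occur.

\begin{theorem}\label{T:dich}
For every compact $K\subset X$ we have $SG(K)=WG(K)$, and this set is either $\ma_K$ or $\ml(X)$. It also equals $UG(K)$ if $V_K$ is approximable in $X$, in particular if $X$ is a Hilbert space. If $V_K\ne X$, then $WG(K)=\ml(X)$ if and only if
\begin{equation}\label{E:section}
T(K\cap\ker f)\supset K\quad\text{for some }T\in\ml(X)\text{ and }f\in X^*\setminus V_K^\perp.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{T:two} with $K_1=K_2=K$. If $k=0$, the closure is $\ma_K$. If $k\ge1$, the semigroup $WG(K)$ contains every operator $I+f\otimes y$. Let $s$ be a positive integer with $s\le\codim V_K$. Choose $y_1,\dots,y_s$ linearly independent modulo $V_K$. Choose functionals $f_1,\dots,f_s$ which vanish on all $y_j$ and are linearly independent on $V_K$. Then
\[D=\prod_i(I+f_i\otimes y_i)=I+\sum_i f_i\otimes y_i\]
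lies in $WG(K)$ and has $r(D)=s$. So $s\le k$ for every such $s$, and $WG(K)=\ml(X)$.

If $k\ge1$, take $T\in G(K)$ and $g\in V_K^\perp$ with $f=T^*g\notin V_K^\perp$. Then $T^{-1}(K)\subset\ker f$, which gives \eqref{E:section}. Conversely, assume \eqref{E:section} and take $y\notin V_K$. Both $T$ and $T+f\otimes y$ cover $K$, and at least one of them is not in $\ma_K$. So $k\geq 1$.
\end{proof}

\section{A non-lacunary compact with $WG(K)=\ma_K$}

For ellipsoids, \eqref{E:section} is equivalent to non-lacunarity by \cite[Section 4]{OS}. This equivalence does not extend to other compacts.

\begin{theorem}\label{T:ex}
Every infinite-dimensional Hilbert space $H$ contains a compact $K$ such that $d_{n+1}(K)\ge d_n(K)/4$ for all $n$ and $WG(K)=\ma_K\ne\ml(H)$.
\end{theorem}

\begin{lemma}\label{L:gap}
Let $K\subset X$ be a compact, and let $F_i\subset X^*$ be non-zero finite-dimensional subspaces. Suppose that there are $b_i,c_i>0$ with $c_i/b_i\to0$ such that $h_K(g)\ge b_i\|g\|$ for $g\in F_i$, and $\|x\|\le c_i$ for all $x\in K$ annihilated by $F_i$. Then \eqref{E:section} fails.
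\end{lemma}

\begin{proof}
Assume \eqref{E:section}. For $g\in F_i$ and $s\in\mathbb K$ put $\xi=T^*g+sf$. Then
\[h_K(\xi)\ge h_K(g)\ge b_i\|g\|,\qquad |s|\,h_K(f)\le h_K(\xi)+h_K(T^*g).\]
The numbers $b_i$ are bounded and $h_K(f)>0$. Therefore $\|g\|+|s|$ and $\|\xi\|$ are at most $C'h_K(\xi)/b_i$, with $C'$ independent of $i$. In particular, the restrictions of these $\xi$ to $E_K$ form a space of dimension $\dim F_i+1$.

The Krein--Krasnosel'skii--Milman lemma \cite[Lemma IV.2.3]{Ka} states that if $F,G$ are finite-dimensional subspaces of a Banach space and $\dim G>\dim F$, then $G$ contains a non-zero vector whose norm equals its distance to $F$. Apply it in $E_K^*$, where the norm is $h_K$. We obtain $\xi$ with
\[0<h_K(\xi)=\min_{g\in F_i}h_K(\xi-g)\le c_i\|\xi\|\le C'(c_i/b_i)\,h_K(\xi).\]
Here we used that the minimum equals the norm of the restriction of $\xi$ to the subspace of $E_K$ annihilated by $F_i$. For large $i$ this is a contradiction.
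\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
We use a simple explicit substitute for Kashin's small sections of the octahedron. Let $U$ be the $4\times4$ matrix with $-1/2$ on the diagonal and $1/2$ elsewhere. For $i\ge1$ put $N_i=4^i$, $H_i=\ell_2^{N_i}$ and $U_i=U^{\otimes i}$. The matrix $U_i$ is a self-adjoint unitary of trace $(-2)^i$. Its entries are $\pm N_i^{-1/2}$, and so are the entries of the Walsh basis, which consists of its eigenvectors. Each of its eigenspaces $H_i^\pm$ has dimension at least $N_i/4$.

Let $A_i$ be the identity on $H_i^-$ and $N_i^{-1/2}$ times the identity on $H_i^+$. Put $\alpha_1=1$ and $\alpha_{i+1}=\alpha_i/N_i$. Embed the orthogonal sum $\bigoplus H_i$ in $H$ as a proper subspace, and let
\[K=\Big\{\sum_i\alpha_iA_iz_i:\ z_i\in H_i,\ \sum_i\|z_i\|_1\le1\Big\}.\]
This compact is the closed absolutely convex hull of the \emph{vertices} $\alpha_iA_ie$, where $e$ runs over the standard basis of $H_i$.
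\smallskip

{\bf 1.} \emph{The widths.} List the Walsh vectors as $\psi_1,\psi_2,\dots$, block by block, with $H_i^-$ preceding $H_i^+$. Put $t_j=\alpha_i^2/N_i$ if $\psi_j\in H_i^-$, and $t_j=\alpha_i^2/N_i^2=\alpha_{i+1}^2$ if $\psi_j\in H_i^+$. Then $|\langle x,\psi_j\rangle|^2=t_j$ for each vertex $x$ in the block of $\psi_j$. Given $n\geq0$, let $H_i$ be the block containing $\psi_{n+1}$, and let $s_n$ be the sum of the $t_j$ with $j>n$ and $\psi_j\in H_i$. Since $s_n\ge\alpha_{i+1}^2$, approximation by $\lin\{\psi_1,\dots,\psi_n\}$ gives $d_n(K)^2\le s_n$.

For the lower bound, spread the mass $2^{l-i-1}$ uniformly over the vertices of $H_l$, for each $l\le i$. The total mass is less than $1$. The second moment operator of this measure has eigenvectors $\psi_j\in H_l$ with eigenvalues $2^{l-i-1}t_j$, which are non-increasing in $j$. The integral of the squared distance to any $n$-dimensional subspace is at least the sum of the eigenvalues after the first $n$. Hence $d_n(K)^2\ge s_n/2$.

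If $\psi_{n+1}$ is not the last vector of its block, then $s_n=t_{n+1}+s_{n+1}$ and $s_{n+1}\ge t_{n+1}/4$, because $\dim H_i^+\ge N_i/4$. If it is the last, then $s_n=\alpha_{i+1}^2\le4s_{n+1}$, because $\dim H_{i+1}^-\ge N_{i+1}/4$. In both cases $s_{n+1}\ge s_n/5$. So $d_{n+1}(K)^2\ge d_n(K)^2/10$.
\smallskip

{\bf 2.} \emph{The closure.} Let $F_i=H_1\oplus\dots\oplus H_{i-1}\oplus H_i^-$, regarded as a space of functionals. For $g=\sum g_l\in F_i$ we have $h_K(g)=\max_l\alpha_l\|A_lg_l\|_\infty$. The $l$th term is at least $\alpha_i\|g_l\|$ for $l<i$, and at least $\alpha_iN_i^{-1/2}\|g_i\|$ for $l=i$. Hence $h_K(g)\ge b_i\|g\|$ with $b_i=\alpha_i(2N_i)^{-1/2}$.

If $x=\sum\alpha_lA_lz_l\in K$ is orthogonal to $F_i$, then $z_l=0$ for $l<i$, and $z_i=U_iz_i$. Thus $\|z_i\|_\infty\le N_i^{-1/2}\|z_i\|_1$, and so $\|z_i\|\le N_i^{-1/4}\|z_i\|_1$. It follows that
\[\|x\|\le\max\big(\alpha_iN_i^{-3/4},\,\alpha_{i+1}\big)=\alpha_iN_i^{-3/4}=:c_i.\]
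Since $c_i/b_i\to0$, Lemma \ref{L:gap} and Theorem \ref{T:dich} give $WG(K)=\ma_K$.
\end{proof}

\end{document}
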